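\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\hq}{\hat q}

\title{Brauer's induction theorem and character degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
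\maketitle

\begin{abstract}
Let $\chi$ be an irreducible character of a finite group $G$. Rossi and Sambale conjectured that the restriction of $\chi$ to a Sylow $p$-subgroup is an integer combination of characters induced from subgroups of index $\chi(1)_p$. We prove this, at every prime, for the symmetric, alternating, general linear and general unitary groups. For these groups we obtain a stronger statement, which involves all primes at once: $\chi$ is an integer combination of characters induced from linear characters of elementary subgroups whose index is divisible by $\chi(1)$. For an arbitrary finite group we prove this statement only for the multiple $\chi(1)\chi$.
\end{abstract}

\section{Introduction}

\subsection{Induction from subgroups of large index}

Let $\chi$ be a complex irreducible character of a finite group $G$. By Brauer's induction theorem, $\chi$ is an integer combination of characters $\Ind_E^G\lambda$, where $E$ is an elementary subgroup and $\lambda$ is linear. The theorem gives no control over the orders of the subgroups $E$. On the other hand, a monomial character is induced from a subgroup of order $|G|/\chi(1)$, and one may ask whether subgroups of order dividing this number always suffice.

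\begin{defi}
For a positive integer $N$, let $\cI(G,N)$ be the $\Z$-span of the characters $\Ind_H^G\phi$, where $H\le G$ has order dividing $N$ and $\phi\in\Irr(H)$.
\end{defi}

We consider the following property of $G$.

\bigskip\noindent
\begin{tabular}{lp{14cm}}
(Deg) & \emph{Every $\chi\in\Irr(G)$ belongs to $\cI(G,|G|/\chi(1))$.}
\end{tabular}
\bigskip

Applying Brauer's theorem to the subgroups $H$, we see that (Deg) holds if and only if each $\chi$ is an integer combination of characters $\Ind_E^G\lambda$ with $E$ elementary, $\lambda$ linear and $|G:E|$ divisible by $\chi(1)$.

Two consequences of (Deg) have been studied before. The first is that $\chi(g)=0$ unless the order of $g$ divides $|G|/\chi(1)$. Wilde~\cite{Wilde} conjectured this for all finite groups and proved it for solvable and for symmetric groups. It has recently been proved in general by Lee~\cite{Lee}. The second concerns Sylow subgroups.

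\begin{conj}[Rossi and Sambale~\cite{RS}, Conjecture 5]\label{RSconj}
Let $P$ be a Sylow $p$-subgroup of $G$ and let $\chi\in\Irr(G)$. Then $\Res^G_P\chi$ is an integer combination of characters induced from subgroups of index $\chi(1)_p$ in $P$.
\end{conj}

This follows from (Deg) by the Mackey formula, because a subgroup of $P$ of index at least $\chi(1)_p$ lies in one of index exactly $\chi(1)_p$. Rossi and Sambale proved their conjecture for $p$-solvable groups, for $\operatorname{PSL}_2(q)$ and the Suzuki groups, and for dihedral or quaternion $P$. For abelian $P$ they deduced it from a theorem of Willems~\cite{Willems} and the work of Kessar and Malle on the height zero conjecture. Lee showed that it always holds if coefficients from $\Z[1/p]$ are allowed (\cite{Lee}, Proposition 4.1). Thus what remains is to remove the denominators. We do this for four families of groups.

\begin{thm}\label{thmsym}
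Property \emph{(Deg)} holds for the symmetric group $S_n$ and the alternating group $A_n$, for all $n$.
\end{thm}

\begin{thm}\label{thmlin}
Property \emph{(Deg)} holds for $\GL_n(q)$ and $\GU_n(q)$, for all $n$ and all prime powers $q$.
\end{thm}

\begin{cor}
Conjecture~\emph{\ref{RSconj}} holds for $S_n$, $A_n$, $\GL_n(q)$ and $\GU_n(q)$ at every prime $p$.
\end{cor}

In particular, the primes $2$ and $3$ and the defining characteristic are included. Negative coefficients cannot be avoided: Rossi and Sambale found that they are needed at $p=2$ for $\operatorname{PSU}_5(2)$, which is a direct factor of odd index in $\GU_5(2)$.

We do not prove (Deg) or Conjecture~\ref{RSconj} for all finite groups. In that generality we have only the following consequence of Lee's theorem, which bounds the denominators in \cite{Lee}, Proposition 4.1, by $\chi(1)_p$.

\begin{prop}\label{multiple}
If $G$ is any finite group and $\chi\in\Irr(G)$, then $\chi(1)\chi\in\cI(G,|G|/\chi(1))$.
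\end{prop}

The proofs of the two theorems rest on statements of the following kind: a virtual character that vanishes on a suitable set of elements is a combination of characters induced from suitable subgroups. Evseev used such descriptions, for other families of subgroups, in his work on Borel subgroups~\cite{Evseev} and on symmetric groups~\cite{EvseevSym}.

Section~\ref{local} reduces (Deg) to one prime at a time and contains the proof of Proposition~\ref{multiple}. In Section~\ref{symfun} we find integral bases for certain filtrations of the ring of symmetric functions. These are applied to $S_n$ and $A_n$ in Section~\ref{sym}, and to the linear and unitary groups in Section~\ref{lin}. The last two sections do not depend on each other.

\subsection{Notation}

\noindent\textbf{Rings.}
Throughout, $p$ is a prime and $v_p$ is the $p$-adic valuation. We write $k_p$ for the $p$-part of an integer $k$, and $\cO$ for the integral closure of $\Z_{(p)}$ in $\mathbb C$.

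\medskip\noindent\textbf{Characters.}
The $\Z$-span and the $\cO$-span of $\Irr(G)$ are denoted by $\cC(G)$ and $\cC_{\cO}(G)$. Outer products of class functions are written $\phi\times\psi$. The \emph{defect} of $\chi\in\Irr(G)$ is $d_p(\chi)=v_p(|G|/\chi(1))$. If $f$ is a class function on $G$ and $s\in G$, then $f_s$ is the class function $u\mapsto f(su)$ on $C_G(s)$. Since $s$ is central in $C_G(s)$, we have $f_s\in\cC_\cO(C_G(s))$ whenever $f\in\cC_\cO(G)$.

\medskip\noindent\textbf{Partitions.}
We write $\lambda'$ for the conjugate of a partition $\lambda$ and $\trianglelefteq$ for the dominance order. We set $n(\lambda)=\sum_i(i-1)\lambda_i=\sum_i\binom{\lambda'_i}{2}$, so that $\mu\trianglelefteq\lambda$ implies $n(\mu)\ge n(\lambda)$. The multiset of hook lengths of $\lambda$ is $\mathcal H(\lambda)$, and $\chi^\lambda$ is the irreducible character of the symmetric group labelled by $\lambda$.

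\section{Localisation}\label{local}

\subsection{One prime at a time}

\begin{defi}
For an integer $d\ge0$, let $\cI_p(G,d)$ be the $\cO$-span of the characters $\Ind_H^G\phi$, where $H\le G$, $v_p(|H|)\le d$ and $\phi\in\Irr(H)$.
\end{defi}

This is an ideal of $\cC_\cO(G)$, and its elements vanish at every $g$ of order divisible by $p^{d+1}$. For fixed $d$, these ideals are preserved by induction and, by the Mackey formula, by restriction. The outer product of an element of $\cI_p(G_1,d_1)$ and an element of $\cI_p(G_2,d_2)$ lies in $\cI_p(G_1\times G_2,d_1+d_2)$.

We use the $p$-local form of Brauer's theorem (\cite{Serre}, Theorem 18). It states that $1_G=\sum_E\Ind_E^G\phi_E$ with $\phi_E\in\Z_{(p)}\otimes\cC(E)$, where $E$ runs over the subgroups of $G$ of the form $S\times Q$ with $S$ a cyclic $p'$-group and $Q$ a $p$-group. Hence every class function $f$ on $G$ satisfies
\begin{equation}\label{brauer}
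f=\sum_E\Ind_E^G(\phi_E\Res^G_Ef),\qquad
\Res^G_{S\times Q}f=\sum_{s\in S}\iota_s\times\Res_Qf_s.
\end{equation}
Here $\iota_s$ is the characteristic function of $\{s\}$ on $S$. It lies in $\cC_\cO(S)$ because $|S|$ is invertible in $\cO$.

\begin{lem}\label{sections}
A class function $f$ on $G$ lies in $\cI_p(G,d)$ if and only if $\Res_Qf_s\in\cI_p(Q,d)$ for all $p'$-elements $s\in G$ and all $p$-subgroups $Q$ of $C_G(s)$.
\end{lem}

\begin{proof}
The condition is sufficient by~\eqref{brauer}. Conversely, every subgroup of $\langle s\rangle\times Q$ is the product of its intersections with the two factors. So if $f\in\cI_p(G,d)$, then its restriction to $\langle s\rangle\times Q$ is a sum of functions $\alpha\times\beta$ with $\alpha\in\cC_\cO(\langle s\rangle)$ and $\beta\in\cI_p(Q,d)$. Now evaluate at $s$.
\end{proof}

\begin{cor}\label{proj}
Let $f\in\cC_\cO(G)$.
\begin{enumerate}[(i)]
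\item We have $f\in\cI_p(G,0)$ if and only if $f$ vanishes on all $p$-singular elements.
\item The function that agrees with $f$ on $p$-elements and is zero elsewhere lies in $\cC_\cO(G)$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), note that an element of $\cC_\cO(Q)$ supported on the identity is an $\cO$-multiple of the regular character. For (ii), apply the lemma with $d=v_p(|G|)$.
\end{proof}

\begin{prop}\label{glue}
Let $f\in\cC(G)$ and $N\ge1$. If $f\in\cI_p(G,v_p(N))$ for every prime $p$, then $f\in\cI(G,N)$. In particular, \emph{(Deg)} holds for $G$ provided that
\begin{equation}\label{degp}
\chi\in\cI_p(G,d_p(\chi))
\end{equation}
for all $\chi\in\Irr(G)$ and all primes $p$.
\end{prop}

\begin{proof}
The hypothesis implies that $f(g)=0$ unless $g^N=1$. Fix $p$, let $E=S\times Q$ be as in~\eqref{brauer}, and put $S_0=\{s\in S\mid s^N=1\}$. Then $|S_0|$ divides $N$, as $S$ is cyclic. For $s\notin S_0$ we have $\Res_Qf_s=0$. For $s\in S_0$, the function $\iota_s$ is induced from $|S:S_0|^{-1}\Res_{S_0}\iota_s\in\cC_\cO(S_0)$. By Lemma~\ref{sections} and~\eqref{brauer}, it follows that $f$ is an $\cO$-linear combination of elements of $\cI(G,N)$.

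Since $\cO\cap\Q=\Z_{(p)}$, the $\Z_{(p)}$-module generated by $1$ and the coefficients of this combination has a basis containing $1$. Comparing coefficients of $1$, we get $f\in\Z_{(p)}\otimes\cI(G,N)$. So the image of $f$ in $\cC(G)/\cI(G,N)$ has finite order prime to $p$. As $p$ was arbitrary, this image is zero.
\end{proof}

\subsection{Arbitrary groups}

\begin{proof}[Proof of Proposition~\ref{multiple}]
Let $N=|G|/\chi(1)$. The Frobenius--Wielandt homomorphism of Dress, Siebeneicher and Yoshida~\cite{DSY} provides a virtual $G$-set $X=\sum_Ha_H[G/H]$, with $a_H\in\Z$, such that the number of fixed points of a subgroup $K$ on $X$ is $|G|/N$ if $|K|$ divides $N$, and is $0$ otherwise. Here $H$ runs over representatives of the conjugacy classes of subgroups.

If $H$ is maximal up to conjugacy subject to $a_H\ne0$, then $H$ has $a_H|N_G(H):H|\neq0$ fixed points. Therefore $|H|$ divides $N$ whenever $a_H\ne0$. So the virtual permutation character $\xi$ of $X$ lies in the ideal $\cI(G,N)$ of $\cC(G)$. We have $\xi(g)=\chi(1)$ if $g^N=1$, while $\chi(g)=0$ if $g^N\ne1$ by \cite{Lee}, Theorem 1.2. Thus $\chi(1)\chi=\xi\chi\in\cI(G,N)$.
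\end{proof}

\section{Filtrations of the ring of symmetric functions}\label{symfun}

Let $\Lambda=\Z_{(p)}[h_1,h_2,\ldots]$ be the ring of symmetric functions over $\Z_{(p)}$ (see~\cite{Macdonald}, Chapter I). We write $e_k$, $s_\lambda$ and $\pi_k$ for the elementary, Schur and power sum symmetric functions. For any sequence $(a_k)$ in $\Q\otimes\Lambda$ and any partition $\mu$, put $a_\mu=\prod_ia_{\mu_i}$. Let $\Psi^m$ be the ring endomorphism of $\Lambda$ that raises each variable to the $m$th power, so that $\Psi^m\pi_k=\pi_{mk}$.

We identify class functions on $S_n$ with symmetric functions of degree $n$ by the characteristic map. Then $\chi^\lambda=s_\lambda$, multiplication is induction from Young subgroups, and for a class function $\phi$ on $H\le S_n$ we have
\begin{equation}\label{ch}
\Ind_H^{S_n}\phi=\frac1{|H|}\sum_{g\in H}\phi(g)\,\pi_{\mathrm{type}(g)}.
\end{equation}
A class function vanishes on the elements of cycle type $\mu$ if and only if $\pi_\mu$ does not occur in its power sum expansion.

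Let $W_j$ be a Sylow $p$-subgroup of $S_{p^j}$ and put $Z_j=\Ind_{W_j}^{S_{p^j}}1$. Since $W_j=W_{j-1}\wr C_p$, we have
\begin{equation}\label{rec}
Z_0=\pi_1,\qquad Z_j=\frac1p\left(Z_{j-1}^p+(p-1)\Psi^pZ_{j-1}\right).
\end{equation}
For $k=mp^j$ with $p\nmid m$, define
\[
x_k=\Psi^mZ_j\in\Lambda.
\]
These elements are a variant of the generators known from the theory of $\delta$-rings and Witt vectors (cf.~\cite{Joyal}). By~\eqref{rec}, the coefficient of $\pi_k$ in $x_k$ is $(p-1)^j/p^j$, and every $\pi_\mu$ occurring in $x_k$ has all its parts of the form $mp^i$.

\begin{lem}\label{basis}
The products $x_\mu$ form a $\Z_{(p)}$-basis of $\Lambda$.
\end{lem}

\begin{proof}
The coefficient of $\pi_k$ in $h_k$ is $1/k$. Hence $x_k-m(p-1)^jh_k\in\Z_{(p)}[h_1,\ldots,h_{k-1}]$. As $m(p-1)^j$ is a unit, the $x_k$ are free polynomial generators of $\Lambda$.
\end{proof}

\begin{defi}
A \emph{weight} is a function $w$ from the positive integers to the non-negative integers such that $w(pk)\ge p\,w(k)$ for all $k$. We set $w(\mu)=\sum_iw(\mu_i)$. For $d\ge0$, let $\Lambda(w,d)$ be the set of elements of $\Lambda$ that are rational combinations of the $\pi_\mu$ with $w(\mu)\le d$.
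\end{defi}

Thus $\Lambda(w,d)$ is defined by a vanishing condition. The next result converts that condition into an integral statement.

\begin{prop}\label{saturated}
For every weight $w$, the products $x_\mu$ with $w(\mu)\le d$ form a $\Z_{(p)}$-basis of $\Lambda(w,d)$.
\end{prop}

\begin{proof}
Let $k=mp^j$ with $p\nmid m$. For $i\le j$ we have $w(mp^i)\le(mp^i/k)\,w(k)$. So $w(\nu)\le w(k)$ for every $\pi_\nu$ occurring in $x_k$, and therefore $x_\mu\in\Lambda(w,w(\mu))$ for all $\mu$. Counting dimensions in each degree, we see that the $x_\mu$ with $w(\mu)\le d$ span the same rational vector space as the $\pi_\mu$ with $w(\mu)\le d$. The result now follows from Lemma~\ref{basis}.
\end{proof}

\begin{lem}\label{hooks}
Let $w$ be a weight, and let $c_1,c_2,\ldots$ be non-negative integers such that
\begin{equation}\label{bound}
w(k)\le\sum_{t\mid k}c_t\,\frac kt\qquad\text{for all }k.
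\end{equation}
Then $s_\lambda\in\Lambda(w,d)$, where $d=\sum_{h\in\mathcal H(\lambda)}\sum_{t\mid h}c_t$.
\end{lem}

\begin{proof}
Let $b_t$ be the number of hook lengths of $\lambda$ that are divisible by $t$. This is the number of rim $t$-hooks that must be removed from $\lambda$ to reach its $t$-core, and removing a rim hook of length $at$ lowers it by $a$ (\cite{JK}, Section 2.7). Suppose that $\chi^\lambda$ is non-zero on cycle type $\mu$. Apply the Murnaghan--Nakayama rule, starting with the parts of $\mu$ divisible by $t$. This shows that $\sum_{i:\,t\mid\mu_i}\mu_i/t\le b_t$. Hence $w(\mu)\le\sum_tc_tb_t=d$.
\end{proof}

\section{Symmetric and alternating groups}\label{sym}

In this section we verify~\eqref{degp} for $S_n$ and $A_n$, where $n\ge2$. By Proposition~\ref{glue}, this proves Theorem~\ref{thmsym}. We use the weight
\[
w(k)=v_p\big((k_p)!\big)=\frac{k_p-1}{p-1}.
\]
It satisfies~\eqref{bound} with $c_t=1$ for $t\in\{p,p^2,\ldots\}$ and $c_t=0$ otherwise. So Lemma~\ref{hooks} and the hook formula give
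\begin{equation}\label{schur}
s_\lambda\in\Lambda(w,d_p(\chi^\lambda)).
\end{equation}

\subsection{Symmetric groups}\label{symsub}

Let $k=mp^j$ with $p\nmid m$. We embed $C_m\times S_{p^j}$ in $S_k$ by the product action, with $C_m$ acting regularly. Fix a generator $c$ of $C_m$. If $u\in S_{p^j}$ is a $p$-element, then the cycle lengths of $(c,u)$ are those of $u$ multiplied by $m$. Hence, by~\eqref{ch},
\[
x_k=\Ind_{C_m\times W_j}^{S_k}(m\iota_c\times1_{W_j}).
\]
It follows that, for a partition $\mu$ of $n$ with parts $\mu_i=m_ip^{j_i}$, the function $x_\mu$ is induced from an element of $\cC_\cO(H_\mu)$, where
\[
H_\mu=\prod_i(C_{m_i}\times W_{j_i})\qquad\text{and}\qquad v_p(|H_\mu|)=w(\mu).
\]
By~\eqref{schur} and Proposition~\ref{saturated}, we conclude that $\chi^\lambda\in\cI_p(S_n,d_p(\chi^\lambda))$.

\subsection{Alternating groups at odd primes}

We recall the irreducible characters of $A_n$ (\cite{JK}, Section 2.5). If $\lambda\ne\lambda'$, then $\Res_{A_n}\chi^\lambda$ is irreducible. If $\lambda=\lambda'$, then it has two irreducible constituents
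\[
\chi^\lambda_\pm=\tfrac12(\Res_{A_n}\chi^\lambda\pm\Delta_\lambda).
\]
In the latter case let $\mu$ be the partition formed by the diagonal hook lengths of $\lambda$; its parts are odd and distinct. The elements of cycle type $\mu$ form two classes of $A_n$, and $\chi^\lambda$ is $\pm1$ on them. The virtual character $\Delta_\lambda$ vanishes outside these two classes and takes opposite values on them, with square $\pm\prod_i\mu_i$.

Let $p$ be odd. Then the constituents of $\Res_{A_n}\chi^\lambda$ have the same defect as $\chi^\lambda$, and $2$ is a unit in $\cO$. So~\eqref{degp} follows from Section~\ref{symsub} and the next lemma.

\begin{lem}
If $p$ is odd and $\lambda=\lambda'$, then $\Delta_\lambda\in\cI_p(A_n,d_p(\chi^\lambda))$.
\end{lem}

\begin{proof}
With $\mu$ as above, \eqref{schur} gives $w(\mu)\le d_p(\chi^\lambda)$. Write $\mu_i=m_ip^{j_i}$ with $p\nmid m_i$, and let $J=\{i\mid j_i>0\}$. If $J$ is empty, then Corollary~\ref{proj}(i) applies. So assume that $J$ is non-empty, and let
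\[
H=\prod_i(C_{m_i}\times A_{p^{j_i}}).
\]
This is a subgroup of $A_n$ because the $m_i$ are odd, and $v_p(|H|)=w(\mu)$. For $j>0$, let $D_j\in\cC(A_{p^j})$ be the function $\Delta_\nu$ for the self-conjugate hook $\nu$ of size $p^j$. It is supported on the $p^j$-cycles. Put $D_0=1$. Let $\phi\in\cC_\cO(H)$ be the outer product of the functions $\iota_{c_i}\times D_{j_i}$, where $c_i$ generates $C_{m_i}$.

All elements in the support of $\phi$ have cycle type $\mu$, and their centralisers in $S_n$ lie in $H$. Fix such an element $g$; then $\phi(g)^2=\pm\prod_ip^{j_i}$. For $i\in J$ choose a transposition $\tau_i\in S_{p^{j_i}}$. It acts on the $n$ points as a product of $m_i$ transpositions, which is an odd permutation. For $K\subseteq J$, let $g_K$ be the conjugate of $g$ by $\prod_{i\in K}\tau_i$. The elements $g_K$ represent the distinct $H$-classes in the support of $\phi$, and $\phi(g_K)=(-1)^{|K|}\phi(g)$. Moreover, $g_K$ is $A_n$-conjugate to $g$ if and only if $|K|$ is even.

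Therefore $\Ind_H^{A_n}\phi$ takes the opposite values $\pm2^{|J|-1}\phi(g)$ on the two classes of type $\mu$, and is zero elsewhere. Thus $\Delta_\lambda=a\Ind_H^{A_n}\phi$ with $a^2=\pm4^{1-|J|}\prod_im_i\in\Z_{(p)}$. Hence $a\in\cO$, as required.
\end{proof}

\subsection{Alternating groups at the prime $2$}

Let $p=2$, so that $w(k)=k_2-1$. If $w(\mu)>0$, then the subgroup $H_\mu$ of Section~\ref{symsub} contains an odd permutation. In this case $\Res_{A_n}x_\mu$ is induced from the subgroup $H_\mu\cap A_n$, which has index $2$ in $H_\mu$. Hence, for all $d\ge0$,
\begin{equation}\label{drop}
\Res_{A_n}f\in\cI_2(A_n,d)\qquad\text{for every }f\in\Lambda(w,d+1)\text{ of degree }n.
\end{equation}
Together with~\eqref{schur}, this proves~\eqref{degp} for $\Res_{A_n}\chi^\lambda$ when $\lambda\ne\lambda'$, since that character has defect $d_2(\chi^\lambda)-1$.

The characters $\chi^\lambda_\pm$ involve a division by $2$, and we need a further argument. Let $\omega$ be the automorphism of $\Lambda$ given in each degree by multiplication by the sign character.

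\begin{lem}\label{trace}
If $f\in\Lambda(w,d)$ and $\omega f=f$, then there is $g\in\Lambda(w,d+1)$ such that $f-g-\omega g\in\Lambda(w,0)$.
\end{lem}

\begin{proof}
Put $y_k=\pi_k/k_2$, and grade $\Q\otimes\Lambda$ by giving $y_k$ weight $w(k)$. We have $\omega y_k=(-1)^{k-1}y_k=(-1)^{w(k)}y_k$. So $\omega$ acts as $(-1)^i$ on the component of weight $i$.

If $k$ is odd, then $x_k=y_k$. If $k$ is even, then induction on $k_2$, using~\eqref{rec} and $\Psi^2y_l=2y_{2l}$, gives
\[
x_k=y_k+\tfrac12(k_2-1)\,y_{k/2}^2+(\text{monomials with at least three factors}).
\]
A monomial with $t$ factors occurring in $x_k$ has weight $k_2-t$. Let $Y=\Z_{(2)}[y_1,y_2,\ldots]$, and let $Y_i$ be its component of weight $i$. Let $\partial$ be the derivation of $Y$ with $\partial y_k=(k_2-1)y_{k/2}^2$ for even $k$ and $\partial y_k=0$ for odd $k$. It maps $Y_i$ to $Y_{i-1}$. For $a=\sum a_\mu y_\mu\in Y_i$, put $\tilde a=\sum a_\mu x_\mu\in\Lambda(w,i)$. Then
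\begin{equation}\label{lead}
\tilde a=a+\tfrac12\partial a+(\text{terms of weight at most }i-2).
\end{equation}

We claim that $(Y/2Y,\partial)$ is a complex that is exact in all positive weights. The algebra $Y/2Y$ is free over $B=\F_2[y_1^2,y_2^2,\ldots]$, with the square-free monomials as a basis. The map $\partial$ is $B$-linear and sends $y_{2k}$ to $y_k^2$. So $Y/2Y$ is the tensor product of the Koszul complex of $B$ on the sequence $y_1^2,y_2^2,\ldots$ with the span of the square-free monomials in $y_1,y_3,y_5,\ldots$. The Koszul complex is a resolution of $\F_2$, and the latter monomials have weight $0$. This proves the claim.

We now prove the lemma by induction on $d$. For $d=0$ take $g=0$. If $d$ is odd, then $f\in\Lambda(w,d-1)$, because the components of $f$ of odd weight vanish. So let $d>0$ be even. By Proposition~\ref{saturated},
\[
f\equiv\tilde a+\tilde b\pmod{\Lambda(w,d-2)}
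\]
for some $a\in Y_d$ and $b\in Y_{d-1}$. By~\eqref{lead}, the components of $f$ of weights $d$ and $d-1$ are $a$ and $\frac12\partial a+b$. The second is zero, so $\partial a\in2Y$. By the claim, $a=\partial u+2v$ with $u\in Y_{d+1}$ and $v\in Y_d$.

Put $g_0=\tilde u+\tilde v\in\Lambda(w,d+1)$. Then $g_0+\omega g_0$ has no component of weight $d+1$, and its component of weight $d$ is $2(\frac12\partial u+v)=a$. So $f-g_0-\omega g_0$ is an $\omega$-invariant element of $\Lambda(w,d-1)$, and the inductive hypothesis applies to it.
\end{proof}

Now let $\lambda=\lambda'$ and $d=d_2(\chi^\lambda)=d_2(\chi^\lambda_\pm)$. By~\eqref{schur} we may apply Lemma~\ref{trace} to $f=s_\lambda$, and we may take $g$ homogeneous of degree $n$. Elements of $\Lambda(w,0)$ vanish on $2$-singular permutations, as does $\Delta_\lambda$. Also, $g$ and $\omega g$ agree on $A_n$. Hence $\chi^\lambda_\pm-\Res_{A_n}g$ vanishes on all $2$-singular elements, and so it lies in $\cI_2(A_n,0)$ by Corollary~\ref{proj}(i). By~\eqref{drop}, we obtain $\chi^\lambda_\pm\in\cI_2(A_n,d)$. This completes the proof of Theorem~\ref{thmsym}.

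\section{General linear and unitary groups}\label{lin}

\subsection{Lusztig induction}\label{facts}

Let $\hq=\pm q$, and write $\GL_n(-q)$ for $\GU_n(q)$. Let $G=\GL_n(\hq)=\mathbf G^F$, where $\mathbf G=\GL_n(\overline{\F}_q)$ and $F$ is the appropriate Frobenius map. By a \emph{Levi subgroup} of $G$ we mean a group $L=\mathbf L^F$, where $\mathbf L$ is an $F$-stable Levi subgroup of a parabolic subgroup of $\mathbf G$ that need not be $F$-stable. These are the subgroups
\begin{equation}\label{levi}
L\cong\prod_i\GL_{n_i}(\hq^{\,m_i}),\qquad\sum_im_in_i=n,
\end{equation}
and they include the centralisers of semisimple elements. Lusztig induction $R_L^G\colon\cC(L)\to\cC(G)$ is transitive; see~\cite{DM}, Chapters 11 and 12, for its properties.

For a partition $\mu$ of $n$, let $T_\mu=\prod_i\GL_1(\hq^{\,\mu_i})$. Define a linear map $R$ from symmetric functions of degree $n$ to class functions on $G$ by $R(\pi_\mu)=R_{T_\mu}^G(1)$. We use the same letter for the corresponding maps for the factors in~\eqref{levi}. If $f_i$ has degree $n_i$, then
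\begin{equation}\label{trans}
R\Big(\prod_i\Psi^{m_i}f_i\Big)=R_L^G\big(R(f_1)\times R(f_2)\times\cdots\big),
\end{equation}
as one checks on products of power sums by transitivity. We need the following description of $\Irr(G)$, due to Green and to Lusztig and Srinivasan (\cite{LS}; see also \cite{DM}, Chapter 15).

\begin{enumerate}
\item[(a)] The unipotent characters of $G$ are the characters $\psi_\lambda=\pm R(s_\lambda)$, for partitions $\lambda$ of $n$, and
\[
\psi_\lambda(1)=q^{n(\lambda)}\prod_{i=1}^n|\hq^{\,i}-1|\Big/\prod_{h\in\mathcal H(\lambda)}|\hq^{\,h}-1|.
\]
In particular, $R(e_n)$ is, up to sign, the Steinberg character $\St_G$.
\item[(b)] Every $\chi\in\Irr(G)$ has the form $\pm R_L^G(\theta\psi)$, where $L$ is a Levi subgroup, $\theta$ is a linear character of $L$ of order prime to $q$, and $\psi$ is a unipotent character of $L$. The ratio $\chi(1)/\psi(1)$ is the part of $|G:L|$ prime to $q$.
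\end{enumerate}

We verify~\eqref{degp} first for $p\nmid q$ and then for $p\mid q$.

\subsection{Non-defining characteristic}

Assume that $p\nmid q$. The module-theoretic step in the following proof is that of~\cite{Evseev}, Lemma 3.7.

\begin{lem}\label{lusztig}
If $L$ is a Levi subgroup of $G$, then $R_L^G(\cI_p(L,d))\subseteq\cI_p(G,d)$ for all $d\ge0$.
\end{lem}

\begin{proof}
We work with lattices over a sufficiently large complete discrete valuation ring of characteristic $0$ and residue characteristic $p$. Willems' theorem (\cite{Willems}; see also \cite{Evseev}, Theorem 2.3) states that the character of a relatively $Q$-projective lattice, where $Q$ is a $p$-subgroup, is an integer combination of characters induced from subgroups that have a Sylow $p$-subgroup contained in $Q$.

The map $R_L^G$ is obtained by tensoring over $L$ with the alternating sum of the compactly supported cohomology groups of a variety $X$. The groups $G$ and $L$ act on $X$, the actions commute, and each of them is free. By Rickard's theorem~\cite{Rickard}, the character of this virtual bimodule is an integer combination of characters of direct summands $B$ of permutation bimodules on $(G\times L)$-orbits in $X$. By freeness, the stabiliser of a point of $X$ has the form $\{(\alpha(t),t)\mid t\in S\}$, where $S\le L$ and $\alpha\colon S\to G$ is an injective homomorphism. Tensoring with the corresponding permutation bimodule amounts to restricting to $S$, transporting along $\alpha$ and inducing to $G$.

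The space $\cI_p(L,d)$ is spanned by characters of lattices $V$ that are projective relative to $p$-subgroups of order at most $p^d$. For such a $V$, the Mackey formula shows that every indecomposable summand of $B\otimes_LV$ has a vertex of order at most $p^d$. By Willems' theorem, the character of $B\otimes_LV$ lies in $\cI_p(G,d)$.
\end{proof}

Let $e$ be the multiplicative order of $\hq$ modulo $p$. Put $c_t=v_p(\Phi_t(\hq))$, where $\Phi_t$ is the $t$th cyclotomic polynomial. Then $v_p(\hq^{\,h}-1)=\sum_{t\mid h}c_t$, and $c_t=0$ unless $t=ep^i$ for some $i\ge0$. Both statements hold for $p=2$ as well. For $k=mp^j$ with $p\nmid m$, define $w(k)=0$ if $e\nmid m$, and
\[
w(k)=v_p\big(|\GL_{p^j}(\hq^{\,m})|\big)=\sum_{b=1}^{p^j}v_p(\hq^{\,mb}-1)=\sum_{i=0}^jc_{ep^i}\,p^{j-i}\qquad\text{if }e\mid m.
\]
The last expression shows that $w$ is a weight. It satisfies~\eqref{bound}, because the right-hand side of that inequality is $(m/e)w(k)$ when $e\mid m$. So Lemma~\ref{hooks} and (a) yield
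\begin{equation}\label{schurq}
s_\lambda\in\Lambda(w,d_p(\psi_\lambda)).
\end{equation}

\begin{lem}\label{gens}
For every partition $\mu$ of $n$ we have $R(x_\mu)\in\cI_p(G,w(\mu))$.
\end{lem}

\begin{proof}
By~\eqref{trans} and Lemma~\ref{lusztig}, we may assume that $\mu=(n)$. Write $n=mp^j$ with $p\nmid m$. Suppose that $e\mid m$, and let $L=\GL_{p^j}(\hq^{\,m})$. Then $R(x_n)=R_L^G(R(Z_j))$ by~\eqref{trans}. Since $R(Z_j)\in\cC(L)$ and $v_p(|L|)=w(n)$, the result follows from Lemma~\ref{lusztig}.

Suppose that $e\nmid m$. If $\pi_\nu$ occurs in $x_n$, then no part of $\nu$ is divisible by $e$, so $T_\nu$ is a $p'$-group. By Lemma~\ref{lusztig}, $R(\pi_\nu)$ vanishes on all $p$-singular elements. Hence so does $R(x_n)$, which lies in $\cC_\cO(G)$ by (a). Now apply Corollary~\ref{proj}(i).
\end{proof}

By~\eqref{schurq}, Proposition~\ref{saturated} and Lemma~\ref{gens}, the unipotent characters of $G$ satisfy~\eqref{degp}. Taking outer products, we get the same for the unipotent characters of every Levi subgroup. Now let $\chi=\pm R_L^G(\theta\psi)$ be as in (b), and put $d=d_p(\chi)=d_p(\psi)$. Then $\theta\psi$ lies in the ideal $\cI_p(L,d)$, and so $\chi\in\cI_p(G,d)$ by Lemma~\ref{lusztig}.

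\subsection{The defining characteristic}

Assume that $p\mid q$. For a partition $\mu$ of $n$, let $\delta(\mu)=\binom n2-n(\mu)$. This is half the dimension of the unipotent class of Jordan type $\mu$ in $\mathbf G$. We use two further facts, which hold for both signs of $\hq$ and for all $q$. For these see Kawanaka~\cite{Kawanaka}, and also \cite{Macdonald}, Chapters III and IV, and~\cite{Geck}.

\begin{enumerate}
\item[(c)] The character $\psi_\lambda$ vanishes on unipotent elements of type $\mu$ unless $\mu\trianglelefteq\lambda$.
\item[(d)] The generalised Gelfand--Graev character $\Gamma_\mu$ is induced from a subgroup of order $q^{\delta(\mu)}$, and it vanishes outside the unipotent classes of types $\nu\trianglelefteq\mu$. With suitable orderings of the rows and columns, the matrix $(\langle\Gamma_\mu,\psi_\lambda\rangle)$ is unitriangular.
\end{enumerate}

Let $C=\prod_i\GL_{r_i}(\hq^{\,a_i})$ be a Levi subgroup of $G$. Its unipotent classes are labelled by tuples $\boldsymbol\mu=(\mu^i)$ of partitions, which we order componentwise. We put $\delta(\boldsymbol\mu)=\sum_ia_i\delta(\mu^i)$. With this notation, (d) holds for $C$ by taking outer products.

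\begin{lem}\label{ggg}
Let $f\in\cC_\cO(C)$ and $d\geq0$. Suppose that $f$ vanishes on the unipotent elements of type $\boldsymbol\mu$ whenever $q^{\delta(\boldsymbol\mu)}>p^d$. Then $\Res_Qf\in\cI_p(Q,d)$ for every $p$-subgroup $Q$ of $C$.
\end{lem}

\begin{proof}
By Corollary~\ref{proj}(ii), we may assume that $f$ is supported on unipotent elements. By (d), the $\Gamma_{\boldsymbol\mu}$ form a basis of the space of such class functions. Their table of values is triangular, so $\Gamma_{\boldsymbol\mu}$ is non-zero on the class of type $\boldsymbol\mu$.

Write $f=\sum a_{\boldsymbol\mu}\Gamma_{\boldsymbol\mu}$. The scalar products of $f$ with the unipotent characters lie in $\cO$, so all $a_{\boldsymbol\mu}$ lie in $\cO$ by unitriangularity. If $\boldsymbol\mu$ is maximal subject to $a_{\boldsymbol\mu}\ne0$, then $f$ is non-zero on the class of type $\boldsymbol\mu$, and so $q^{\delta(\boldsymbol\mu)}\le p^d$. Since $\delta$ preserves the order, this inequality holds whenever $a_{\boldsymbol\mu}\ne0$. Thus $f\in\cI_p(C,d)$, and we restrict to $Q$.
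\end{proof}

\begin{lem}\label{support}
Let $K$ be a Levi subgroup of $C$. Then $R_K^C(\St_K)$ vanishes on the unipotent elements of type $\boldsymbol\mu$ whenever $q^{\delta(\boldsymbol\mu)}>|C:K|_p$.
\end{lem}

\begin{proof}
It suffices to treat each factor of $C$ separately. After renaming $q$, we may assume that $C=\GL_r(\hq)$ and $K=\prod_i\GL_{k_i}(\hq^{\,m_i})$. By~\eqref{trans}, we have $R_K^C(\St_K)=\pm R(f)$ with $f=\prod_i\Psi^{m_i}e_{k_i}$.

Let $\rho$ be the componentwise sum of the partitions $(m_i^{k_i})$. The exponents of any monomial occurring in $f$ form a partition dominated by $\rho$. So $f$ is a combination of Schur functions $s_\lambda$ with $\lambda\trianglelefteq\rho$. By (c), $R(f)$ vanishes on type $\mu$ unless $\mu\trianglelefteq\rho$. Finally, $n(\rho)=\sum_im_i\binom{k_i}2$, which means that $q^{\delta(\rho)}=|C:K|_p$.
\end{proof}

\begin{lem}\label{steinberg}
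Let $M$ be a Levi subgroup of $G$, and suppose that $\xi\in\cC(M)$ vanishes on all non-semisimple elements. Then $R_M^G(\xi)\in\cI_p(G,v_p(|G:M|))$.
\end{lem}

\begin{proof}
Put $f=R_M^G(\xi)$. Let $s\in G$ be semisimple and let $C=C_G(s)$. We use the character formula for Lusztig induction (\cite{DM}, Proposition 12.2). It shows that, on unipotent elements, $f_s$ is a linear combination of functions $R_K^C(\gamma)$, where
\[
K=C\cap{}^gM,\qquad\gamma=({}^g\xi)_s,
\]
and $g\in G$ satisfies $s\in{}^gM$. It also shows that the values of $R_K^C(\gamma)$ on unipotent elements depend only on those of $\gamma$.

Now $\gamma$ vanishes on all non-trivial unipotent elements, so it may be replaced by a multiple of $\St_K$. For the corresponding algebraic groups, $\mathbf C/\mathbf K$ injects into $\mathbf G/{}^g\mathbf M$. Hence
\[
|C:K|_p=q^{(\dim\mathbf C-\dim\mathbf K)/2}\le q^{(\dim\mathbf G-\dim\mathbf M)/2}=|G:M|_p.
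\]
By Lemma~\ref{support}, the function $f_s\in\cC_\cO(C)$ satisfies the hypothesis of Lemma~\ref{ggg} with $d=v_p(|G:M|)$. The result follows from that lemma and Lemma~\ref{sections}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlin}]
By Proposition~\ref{glue} and the previous subsection, it remains to prove~\eqref{degp} for $p\mid q$. Let $\chi=\pm R_L^G(\theta\psi)$ be as in (b), with $L$ as in~\eqref{levi} and $\psi$ labelled by partitions $\lambda^i$ of the $n_i$. By (a) and (b),
\[
\chi(1)_p=\psi(1)_p=q^{\sum_im_in(\lambda^i)}.
\]
Each $s_\lambda$ is an integer combination of the products $e_{\mu'}$ with $\mu\trianglelefteq\lambda$ (\cite{Macdonald}, Section I.6). By~\eqref{trans}, it follows that $\psi$ is an integer combination of virtual characters $R_M^L(\St_M)$, where
\[
M=\prod_i\prod_j\GL_{(\mu^i)'_j}(\hq^{\,m_i})\qquad\text{with }\mu^i\trianglelefteq\lambda^i\text{ for all }i.
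\]
For these subgroups, $|M|_p=q^{\sum_im_in(\mu^i)}\ge\chi(1)_p$, that is, $v_p(|G:M|)\le d_p(\chi)$.

The linear character $\theta$ is trivial on unipotent elements, so the character formula gives $\theta R_M^L(\St_M)=R_M^L(\St_M\Res^L_M\theta)$. By transitivity, $\chi$ is an integer combination of the virtual characters $R_M^G(\St_M\Res^L_M\theta)$. Each of them lies in $\cI_p(G,d_p(\chi))$ by Lemma~\ref{steinberg}.
\end{proof}

\end{document}
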